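\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\E{\mathbb{E}}
\newcommand\Prob{\mathbb{P}}
\newcommand\eps{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Optimal rescaling of unconditional Schauder frames]
{Optimal frame bounds in the rescaling of unconditional Schauder frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Tselishchev, a $C$-unconditional Schauder frame in a Hilbert space can be rescaled into a dual pair of frames with bounds $(2C)^{-1}$ and $2C$. We find the best possible bounds for every $C\ge 1$. They are $\beta(C)^{-1}$ and $\beta(C)$ for an explicit function $\beta$, which equals $4C/\pi$ exactly when $C\ge \pi/(2\sqrt2)$ and satisfies $\beta(C)-1\sim\sqrt{2(C-1)}$ as $C\to1$. We also prove that for maps $\Phi:\ell^\infty_n\to B(H)$ with $\rank\Phi(e_k)\le r$ the best constant in the inequality $\|\Phi\|_{cb}\le K(r)\|\Phi\|$ is $K(r)=\frac2\pi 4^r\binom{2r}{r}^{-1}$.
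\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Throughout the paper $H$ is a complex separable Hilbert space, and sequences may be finite or infinite. A sequence $\{x_k\}\subset H$ is a \emph{frame with bounds} $a,b>0$ if
\[
a\|u\|^2\le\sum_k|\la u,x_k\ra|^2\le b\|u\|^2,\qquad u\in H,
\]
and it is \emph{$b$-Bessel} if the second of these inequalities holds.

We call a sequence of operators $\{T_k\}\subset B(H)$ \emph{$C$-unconditional} if $\|\sum_k\eps_kT_k\|\le C$ for all finitely supported scalar sequences with $|\eps_k|\le1$. Equivalently,
\begin{equation}\label{eq:unc}
\sum_k|\la T_ku,v\ra|\le C\|u\|\,\|v\|,\qquad u,v\in H.
\end{equation}
Such a $C$ exists if and only if $\sum_kT_ku$ converges unconditionally for every $u$. A system $\{(x_k,y_k)\}$ is a \emph{$C$-unconditional Schauder frame} if the operators $T_k=\la\cdot,y_k\ra x_k$ satisfy \eqref{eq:unc} and
\begin{equation}\label{eq:repr}
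u=\sum_k\la u,y_k\ra x_k,\qquad u\in H.
\end{equation}
Necessarily $C\ge1$. Pairs containing a zero vector contribute nothing to these formulas, so all $x_k$ and $y_k$ are assumed to be nonzero.

\subsection{}
Tselishchev \cite{Tse25} settled a conjecture of Stoeva and Balazs \cite{SB13} (see also \cite{HLLL14,BFPS24}) by proving the following statement with $K=2$:
\begin{itemize}
\item[$(*)$] if the operators $\la\cdot,y_k\ra x_k$ satisfy \eqref{eq:unc}, then for suitable $\alpha_k>0$ the sequences $\{\alpha_kx_k\}$ and $\{\alpha_k^{-1}y_k\}$ are $KC$-Bessel.
\end{itemize}
Under \eqref{eq:repr}, the Cauchy--Schwarz inequality turns a Bessel bound $b$ for one of the two sequences into the lower frame bound $1/b$ for the other. So every $C$-unconditional Schauder frame can be rescaled into a pair of frames with bounds $(2C)^{-1}$ and $2C$.

With an unspecified constant, $(*)$ can also be deduced from a disentanglement theorem of Carbery, H\"anninen and Valdimarsson \cite[Theorem~1.6]{CHV23}. It is remarked in \cite{Tse25} that Gaussian variables lower the constant $2$. The value obtained in this way is $4/\pi$, the constant of the little Grothendieck theorem \cite[Section~5]{Pis12}, which also occurs in the complex matrix cube theorem of Ben-Tal, Nemirovski and Roos \cite{BNR03}. Two problems are left open in \cite{Tse25}: to find the best $K$, and to find the growth of the analogous constant for operators of rank $r$.

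We solve both problems. However, the best $K$ does not determine the best frame bounds, because $(*)$ makes no use of \eqref{eq:repr}. Our main result gives these bounds for every $C$. Put
\begin{equation}\label{eq:N}
N(p,s)=\frac18\int_0^{2\pi}|p+se^{it}|\,dt
\end{equation}
and
\begin{equation}\label{eq:F}
F(b)=\max_{0\le\theta\le1/2}N\Big((1-\theta)b+\frac{\theta}{b},\ 2\sqrt{\theta(1-\theta)}\Big),\qquad b\ge1.
\end{equation}
We shall see that $F$ is an increasing homeomorphism of $[1,\infty)$. Denote its inverse by $\beta$.

\begin{thm}\label{thm:main}
Let $C\ge1$.

\textup{(i)} For every $C$-unconditional Schauder frame $\{(x_k,y_k)\}$ there are numbers $\alpha_k>0$ such that $\{\alpha_kx_k\}$ and $\{\alpha_k^{-1}y_k\}$ are frames with bounds $\beta(C)^{-1}$ and $\beta(C)$.

\textup{(ii)} There is a $C$-unconditional Schauder frame $\{(x_k,y_k)\}$ with the following property: whenever $\alpha_k\in\C$ and $\{\alpha_kx_k\}$ is a frame, the ratio of its upper and lower bounds is at least $\beta(C)^2$.
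\end{thm}

The function $\beta$ has two different regimes.

\begin{thm}\label{thm:beta}
\textup{(i)} We have $\beta(C)\le 4C/\pi$, with equality if and only if $C\ge\pi/(2\sqrt2)=1.1107\ldots$ The best constant in $(*)$ is $K=4/\pi$, even if only Schauder frames are considered.

\textup{(ii)} We have $\beta(C)\le C+\sqrt{C^2-1}$, and $\beta(C)-1\sim\sqrt{2(C-1)}$ as $C\to1$.
\end{thm}

In particular, a Schauder frame with unconditional constant close to $1$ is a rescaling of a nearly tight frame, and the sharp dependence is a square root. The results for higher rank are Theorems~\ref{thm:rank} and~\ref{thm:unital} below.

As in \cite{Tse25}, we reduce the problem to a completely bounded norm and test \eqref{eq:unc} on random vectors $u$ and $v$. There these vectors are independent. The new step is to correlate them, which allows \eqref{eq:repr} to enter the estimate. We then construct examples for which the resulting estimate loses nothing.

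\section{Preliminaries and results on completely bounded maps}

\subsection{}
For operators, $\|\cdot\|_1$ and $\|\cdot\|_2$ denote the trace norm and the Hilbert--Schmidt norm. A sequence $\{T_k\}$ satisfying \eqref{eq:unc} defines a map
\[
\Phi:\ell^\infty\to B(H),\qquad \Phi(a)u=\sum_ka(k)T_ku,
\]
and $\|\Phi\|$ is the least $C$ in \eqref{eq:unc}. Let $\Phi_{(m)}$ be the map which applies $\Phi$ to each entry of an $m\times m$ matrix over $\ell^\infty$, and let $\|\Phi\|_{cb}=\sup_m\|\Phi_{(m)}\|$. The computation in \cite[Section~3]{Tse25} gives
\begin{equation}\label{eq:cb}
\|\Phi\|_{cb}=\sup\sum_k\|UT_kV^*\|_1,
\end{equation}
where the supremum is over all $m$ and all $U,V:H\to\C^m$ with $\|U\|_2=\|V\|_2=1$. Indeed, such operators correspond to unit vectors $\mathbf v=(U^*e_i)_i$ and $\mathbf u=(V^*e_j)_j$ in $H^m$. A matrix $A$ over $\ell^\infty$ with $\|A\|\le1$ is a sequence of contractions $A_k$ on $\C^m$, and
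$\la\Phi_{(m)}(A)\mathbf u,\mathbf v\ra=\sum_k\tr(A_k^t\,UT_kV^*)$. Maximizing over each $A_k$ yields \eqref{eq:cb}. If $T_k=\la\cdot,y_k\ra x_k$, then $\|UT_kV^*\|_1=\|Ux_k\|\,\|Vy_k\|$.

The link between this norm and rescaling is known, see \cite[Section~3]{HLLL14} and \cite[Section~4]{Tse25}.

\begin{lem}\label{lem:scale}
If $T_k=\la\cdot,y_k\ra x_k$ and $b=\|\Phi\|_{cb}<\infty$, then there are $\alpha_k>0$ such that $\{\alpha_kx_k\}$ and $\{\alpha_k^{-1}y_k\}$ are $b$-Bessel.
\end{lem}

\begin{proof}
We use the following case of \cite[Theorem~2.1]{CHV23}. Let $\mathcal F_1,\mathcal F_2$ be families of nonnegative measurable functions on a $\sigma$-finite measure space. Assume that there is no set of positive measure on which every member of one family vanishes a.e., and that $\int\sqrt{f_1f_2}\le b$ whenever $f_j$ is a finite convex combination of members of $\mathcal F_j$. Then there are $w_1,w_2\ge0$ with $w_1w_2\ge1$ a.e.\ and $\int fw_j\le b$ for all $f\in\mathcal F_j$.

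Take the counting measure and the families of functions $k\mapsto|\la u,x_k\ra|^2$ and $k\mapsto|\la u,y_k\ra|^2$, $\|u\|=1$. Their convex combinations have the form $\|Ux_k\|^2$ and $\|Vy_k\|^2$ with $\|U\|_2=\|V\|_2=1$, so the hypothesis follows from \eqref{eq:cb}. Since $x_k,y_k\ne0$, both weights are finite and hence positive. Put $\alpha_k=w_1(k)^{1/2}$.
\end{proof}

\subsection{}
A standard Gaussian variable $g$ is always complex and rotation invariant, with $\E|g|^2=1$. Standard Gaussian vectors and matrices have independent entries of this kind. The mean length of a standard Gaussian vector in $\C^r$ is $\kappa_r=\Gamma(r+\frac12)/\Gamma(r)$. Note that $\kappa_r<\sqrt r$ and $\kappa_r\sim\sqrt r$. Define
\begin{equation}\label{eq:Kr}
K(r)=\frac{r}{\kappa_1\kappa_r}=\frac2\pi\,4^r\binom{2r}{r}^{-1}.
\end{equation}
Thus $K(1)=4/\pi$ and $K(r)\sim2\sqrt{r/\pi}$.

Let $\xi,\eta$ be complex linear combinations of independent standard Gaussian variables. Put $p=\|\xi\|_{L^2}\|\eta\|_{L^2}$ and $s=|\E\xi\overline\eta|\le p$. For independent copies $(\xi_j,\eta_j)$ of this pair, conditioning on the $\xi_j$ gives
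\begin{equation}\label{eq:Nr}
N_r(p,s):=\frac1r\,\E\Big|\sum_{j=1}^r\xi_j\overline{\eta_j}\Big|
=\frac1r\,\E\Big[R\,\big|sR+\sqrt{p^2-s^2}\,g\big|\Big],
\end{equation}
where $R$ is the length of a standard Gaussian vector in $\C^r$ independent of $g$. These moments are classical. We derive them in the form which we need.

\begin{lem}\label{lem:gauss}
We have $N_r(p,s)=p\,\psi_r(s/p)/K(r)$, where
\begin{equation}\label{eq:psi}
\psi_r(\rho)=1+\frac1\pi\int_0^1\big(1-(1-\rho^2y)^{r-1/2}\big)\,y^{-3/2}(1-y)^{1/2}\,dy .
\end{equation}
On the set $0\le s\le p$ the function $N_r$ is strictly increasing in each variable, and $N_1=N$. Moreover,
\begin{equation}\label{eq:threshold}
(1+x)\,\psi_r\Big(\frac{2\sqrt x}{1+x}\Big)\le1+2rx,\qquad 0\le x\le1.
\end{equation}
\end{lem}

\begin{proof}
By homogeneity take $p=1$, $s=\rho$, and put $q=\sqrt{1-\rho^2}$. For $a,c,t\ge0$,
\[
\E e^{-t|a+qg|^2}=\frac{e^{-ta^2/(1+tq^2)}}{1+tq^2},\qquad
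\E\big[Re^{-cR^2}\big]=\kappa_r(1+c)^{-r-1/2}.
\]
Hence, with $y=t/(1+t)$,
\[
\E\big[Re^{-t|\rho R+qg|^2}\big]=\kappa_r(1-y)(1-\rho^2y)^{r-1/2}.
\]
The identity $|w|=\frac1{2\sqrt\pi}\int_0^\infty(1-e^{-t|w|^2})t^{-3/2}dt$ now gives
\[
rN_r(1,\rho)=\frac{\kappa_r}{2\sqrt\pi}\int_0^1\frac{1-(1-y)(1-\rho^2y)^{r-1/2}}{y^{3/2}(1-y)^{1/2}}\,dy=\kappa_1\kappa_r\psi_r(\rho).
\]
Strict monotonicity in $s$ is visible from \eqref{eq:psi}. Strict monotonicity in $p$ follows from \eqref{eq:Nr}, since $q\mapsto\E|a+qg|$ is convex with a strict minimum at $0$.

For $r=1$ we expand the square root in \eqref{eq:psi} and use
$\frac1\pi\int_0^1y^{n-3/2}(1-y)^{1/2}dy=\big|\binom{1/2}{n}\big|$, $n\ge1$. This gives
\begin{equation}\label{eq:psi1}
\psi_1(\rho)=\sum_{n\ge0}\binom{1/2}{n}^2\rho^{2n}=\frac1{2\pi}\int_0^{2\pi}|1+\rho e^{it}|\,dt,
\end{equation}
where the last step is Parseval's identity for $(1+\rho e^{it})^{1/2}$. Therefore $N_1=N$.

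If $r\ge2$, Bernoulli's inequality in \eqref{eq:psi} gives $\psi_r(\rho)\le1+(2r-1)\rho^2/4$, which implies \eqref{eq:threshold}. If $r=1$, then \eqref{eq:psi1} and $\psi_1(1)=4/\pi<21/16$ give $\psi_1(\rho)\le1+\rho^2/4+\rho^4/16$. The left side of \eqref{eq:threshold} is then at most $1+x+\frac{x}{1+x}+\frac{x^2}{(1+x)^3}\le1+2x$.
\end{proof}

By \eqref{eq:N}, $N$ is a norm on $\mathbb R^2$ which is symmetric and even in each variable. In particular it is nondecreasing in each variable on $[0,\infty)^2$. Also $N(1,1)=1$ and $N(1,0)=\pi/4$.

Define $F_r$ by \eqref{eq:F} with $N_r$ in place of $N$, so that $F_1=F$. For $\theta\le1/2$ the function $(1-\theta)b+\theta/b$ is strictly increasing in $b\ge1$. Moreover, $F_r(1)=N_r(1,1)=1$ and $F_r(b)\ge b/K(r)$. Hence $F_r$ is an increasing homeomorphism of $[1,\infty)$. The substitution $x=\theta/((1-\theta)b^2)$ gives
\begin{equation}\label{eq:Fx}
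F_r(b)=\frac{b}{K(r)}\max_{0\le x\le b^{-2}}\frac{1+x}{1+b^2x}\,\psi_r\Big(\frac{2\sqrt x}{1+x}\Big),
\end{equation}
and so, by \eqref{eq:threshold},
\begin{equation}\label{eq:linear}
F_r(b)=b/K(r)\qquad\text{for } b\ge\sqrt{2r}.
\end{equation}

\subsection{}
The next theorem answers the questions raised in the first two remarks of \cite[Section~2]{Tse25}, in every dimension.

\begin{thm}\label{thm:rank}
If $\rank T_k\le r$ for all $k$, then $\|\Phi\|_{cb}\le K(r)\|\Phi\|$. If in addition $r\le\dim H=d<\infty$, then
\[
\|\Phi\|_{cb}\le\frac{\kappa_d^2}{d}\,K(r)\,\|\Phi\|.
\]
Both constants are best possible, already for finite sequences.
\end{thm}

Schauder frames correspond to unital maps. Let $\beta_r(C)$ be the supremum of $\|\Phi\|_{cb}$ over all $H$ and all $C$-unconditional sequences with $\rank T_k\le r$ and $\sum_kT_k=I$. We use $\lesssim$ and $\asymp$ for one-sided and two-sided estimates with absolute constants. A subscript $r$ allows the constants to depend on $r$.

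\begin{thm}\label{thm:unital}
\textup{(a)} $\beta_1(C)=\beta(C)$ for all $C\ge1$.

\textup{(b)} $\beta_r(C)=K(r)C$ if $C\ge\sqrt{2r}/K(r)$. In particular, this holds for all $r$ if $C\ge\sqrt{\pi/2}$.

\textup{(c)} For all $r\ge1$ and $0<\eps\le1/2$,
\[
\beta_r(1+\eps)\asymp1+\sqrt{\frac{r}{\log(1/\eps)}},\qquad
\beta_r(1+\eps)-1\asymp_r\eps^{1/\max(r,2)}.
\]
\end{thm}

\subsection{Remarks}

1. Since $\sqrt{\pi/2}<3/2$, Theorem~\ref{thm:unital} determines $\beta_r(C)$ up to an absolute factor for all $r$ and $C$. We do not know its exact value when $r\ge2$ and $1<C<\sqrt{2r}/K(r)$.

2. Theorem~\ref{thm:main}(i) holds, with the same bounds, for continuous frames. Here $x$ and $y$ are nowhere vanishing measurable $H$-valued functions on a $\sigma$-finite measure space, sums become integrals, and \eqref{eq:repr} is understood weakly. The proof of Lemma~\ref{lem:scale}, with $b$ defined by the right side of \eqref{eq:cb}, and the argument of Section~\ref{ss:key} need no other change.

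3. Theorem~\ref{thm:main} holds in real Hilbert spaces if $N(p,s)$ is replaced by $\frac1{2\pi}\int_0^{2\pi}|p\cos t+s|\,dt$. This norm equals $\E|\xi\eta|$ for a real Gaussian pair and has the monotonicity properties used below, so the same proof applies with real Gaussian variables.

\section{The proof of the upper estimates}

\subsection{}\label{ss:key}
We begin with the inequality
\begin{equation}\label{eq:upper}
\beta_1(C)\le\beta(C).
\end{equation}
Let $\{(x_k,y_k)\}$ be a $C$-unconditional Schauder frame. Fix $U,V$ as in \eqref{eq:cb} and put
\[
b=\sum_k\|Ux_k\|\,\|Vy_k\|.
\]
We may assume that $b\ge1$, and we have to show that $b$ is finite and $F(b)\le C$.

Let $f,g$ be independent standard Gaussian vectors in $\C^m$. For $0\le\tau\le1$ define
\[
v=U^*f+\tau V^*g,\qquad u=\tau U^*f+V^*g.
\]
Then $\E\|u\|^2=\E\|v\|^2=1+\tau^2$ and $\E\la u,v\ra=2\tau$. The Gaussian pair $\la u,y_k\ra$, $\la v,x_k\ra$ has parameters
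\begin{align*}
p_k&=\big(\|Ux_k\|^2+\tau^2\|Vx_k\|^2\big)^{1/2}\big(\|Vy_k\|^2+\tau^2\|Uy_k\|^2\big)^{1/2},\\
s_k&=\tau\,\big|\la Ux_k,Uy_k\ra+\la Vx_k,Vy_k\ra\big|.
\end{align*}
Taking expectations in \eqref{eq:unc} and using Lemma~\ref{lem:gauss}, we obtain
\begin{equation}\label{eq:sumN}
\sum_kN(p_k,s_k)\le C(1+\tau^2).
\end{equation}
As $N(p,s)\ge\pi p/4$, this shows that $b\le\sum_kp_k<\infty$. On the other hand, \eqref{eq:repr} gives
\begin{equation}\label{eq:sums}
\sum_ks_k\ge\Big|\E\sum_k\la u,y_k\ra\la x_k,v\ra\Big|=2\tau.
\end{equation}

Next we bound $\sum_kp_k$ from below. Put $\mu=\tau/b\in[0,1]$. The symmetric matrix
\[
\begin{pmatrix}1-\mu^2&\mu\\ \mu&0\end{pmatrix}
\]
has eigenvalues $1$ and $-\mu^2$, so it is a contraction. Evaluating its bilinear form at the vectors $(\|Ux_k\|,\tau\|Vx_k\|)$ and $(\|Vy_k\|,\tau\|Uy_k\|)$, we get
\begin{align*}
p_k&\ge(1-\mu^2)\|Ux_k\|\,\|Vy_k\|+\mu\tau\big(\|Ux_k\|\,\|Uy_k\|+\|Vx_k\|\,\|Vy_k\|\big)\\
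&\ge(1-\mu^2)\|Ux_k\|\,\|Vy_k\|+\mu s_k.
\end{align*}
Together with \eqref{eq:sums}, this yields $\sum_kp_k\ge(1-\mu^2)b+2\mu\tau=b+\tau^2/b$. Since $N$ is a monotone norm, \eqref{eq:sumN} implies
\[
N\Big(b+\frac{\tau^2}{b},\,2\tau\Big)\le N\Big(\sum_kp_k,\sum_ks_k\Big)\le C(1+\tau^2).
\]
Divide by $1+\tau^2$ and put $\theta=\tau^2/(1+\tau^2)$, which runs over $[0,1/2]$. The result is $F(b)\le C$, and \eqref{eq:upper} is proved.

By Lemma~\ref{lem:scale}, both sequences can be made $\beta(C)$-Bessel. By \eqref{eq:repr}, they then have the lower frame bound $\beta(C)^{-1}$. This proves Theorem~\ref{thm:main}(i).

\subsection{}
For the inequalities of Theorem~\ref{thm:rank} independent vectors suffice. The argument is the Gaussian form of the one in \cite{Tse25}, and the rank enters as in the matrix cube theorems \cite{BN02,BNR03}. Let $M$ be a matrix of rank at most $r$ with singular values $\sigma_1,\dots,\sigma_r$. By unitary invariance, $\E|\la Mg,f\ra|=\E|\sum_{j\le r}\sigma_jg_j\overline{f_j}|$. This is a convex symmetric function of $(\sigma_j)$, so it does not increase when every $\sigma_j$ is replaced by $\|M\|_1/r$. Since $N_r(1,0)=1/K(r)$,
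\begin{equation}\label{eq:rank}
\|M\|_1\le K(r)\,\E|\la Mg,f\ra|.
\end{equation}
Apply this to $M=UT_kV^*$ and use \eqref{eq:unc} with $u=V^*g$, $v=U^*f$:
\[
\sum_k\|UT_kV^*\|_1\le K(r)\,\|\Phi\|\;\E\|V^*g\|\;\E\|U^*f\|.
\]
The last two factors are at most $1$, which proves the first inequality.

If $H=\C^d$, polar decomposition allows us to take $m=d$. The length and the direction of $f$ are independent, so $\E\|U^*f\|=\kappa_d\,\E(\|U^*f\|/\|f\|)\le\kappa_d/\sqrt d$. The same holds for $V$, and the second inequality follows.

\section{Extremal examples}

\subsection{}
Our examples are averages over unitary orbits, a device used for the matrix cube problem in \cite{HKMS19}. The following lemma turns them into finite sequences.

\begin{lem}\label{lem:discrete}
Let $\dim H<\infty$, let $T$ be a random element of a compact set $\mathcal O\subset B(H)$, and let $C>\sup_{\|u\|=\|v\|=1}\E|\la Tu,v\ra|$. Then there are finitely many $O_k\in\mathcal O$ and $\lambda_k>0$ such that $\sum_k\lambda_k=1$, $\sum_k\lambda_kO_k=\E T$, and the sequence $\{\lambda_kO_k\}$ is $C$-unconditional.
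\end{lem}

\begin{proof}
Split $\mathcal O$ into finitely many Borel sets of diameter at most $\delta$. By Carath\'eodory's theorem, the restriction of the law of $T$ to each set can be replaced by a finitely supported measure on its closure with the same mass and barycenter. For unit $u,v$ this changes $\E|\la Tu,v\ra|$ by at most $\delta$. Take $\delta$ small enough.
\end{proof}

Let $G$ be a standard Gaussian $d\times r$ matrix, $d\ge r$, and put $Z=G(G^*G/d)^{-1/2}$. Then $Z^*Z=dI$. The law of $(G,Z)$ is invariant under left multiplication by unitaries. Hence $\E ZZ^*=rI$, and for a unit vector $w\in\C^d$
\begin{equation}\label{eq:approx}
\begin{aligned}
\E\|(G-Z)^*w\|^2&=\frac1d\,\E\|G-Z\|_2^2=\E\|(G^*G/d)^{1/2}-I\|_2^2\\
&\le\E\|G^*G/d-I\|_2^2=\frac{r^2}{d}.
\end{aligned}
\end{equation}
Below, $(G_1,Z_1)$ and $(G_2,Z_2)$ are independent copies of $(G,Z)$.

\subsection{}
We first show that Theorem~\ref{thm:rank} is sharp. Consider $T=Z_1Z_2^*$ on $\C^d$, which has rank $r$ and trace norm $dr$. For a unit vector $w$, the vector $Z^*w/\sqrt d$ is distributed as the first $r$ coordinates of a uniform point on the unit sphere of $\C^d$. Multiplication by an independent copy of the length of a standard Gaussian vector in $\C^d$ makes it standard Gaussian. Therefore
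\[
\E|\la Tu,v\ra|=d\,\kappa_1\kappa_r/\kappa_d^2,\qquad\|u\|=\|v\|=1.
\]
Lemma~\ref{lem:discrete} gives finite sequences for which $\|\Phi\|$ exceeds this number by as little as we wish. Taking $U=V=I/\sqrt d$ in \eqref{eq:cb} shows that $\|\Phi\|_{cb}\ge r$. So the constant $\kappa_d^2K(r)/d$ cannot be lowered. Letting $d\to\infty$ completes the proof of Theorem~\ref{thm:rank}.

\subsection{}
Now we construct unital examples. Fix $r$, $b\ge1$ and $C>F_r(b)$. Let $H=\C^d\oplus\C^d$, with coordinate projections $P_1,P_2$, and put
\[
S=b^{1/2}P_1+b^{-1/2}P_2,\qquad
\mathbf Z=\begin{pmatrix}Z_1\\Z_2\end{pmatrix},\qquad
T=\frac1r\,S\mathbf Z\mathbf Z^*S^{-1}.
\]
Then $\rank T=r$ and $\E T=I$. We have $\la Tu,v\ra=\frac1r\la\mathbf Z^*S^{-1}u,\mathbf Z^*Sv\ra$. Replacing $Z_j$ by $G_j$ with the help of \eqref{eq:approx}, we see that
\[
\E|\la Tu,v\ra|=N_r\big(\|S^{-1}u\|\,\|Sv\|,\ |\la u,v\ra|\big)+o(1),\qquad d\to\infty,
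\]
uniformly over unit vectors $u,v$. Put $\theta=\frac12(\|P_1u\|^2+\|P_2v\|^2)\in[0,1]$. Then
\begin{align*}
\|S^{-1}u\|\,\|Sv\|&\le\tfrac12\big(\|S^{-1}u\|^2+\|Sv\|^2\big)=(1-\theta)b+\theta/b,\\
|\la u,v\ra|&\le\|P_1u\|\,\|P_1v\|+\|P_2v\|\,\|P_2u\|\le2\sqrt{\theta(1-\theta)}.
\end{align*}
If $\theta>1/2$, both bounds remain true with $1-\theta$ in place of $\theta$. By the monotonicity of $N_r$ we get $\E|\la Tu,v\ra|\le F_r(b)+o(1)$. For large $d$, Lemma~\ref{lem:discrete} therefore provides a finite $C$-unconditional sequence $T_k=\lambda_kO_k$ with sum $I$, where the $O_k$ are possible values of $T$.

The operator $P_1TP_2=bZ_1Z_2^*/r$ always has trace norm $bd$. Taking $U=P_1/\sqrt d$ and $V=P_2/\sqrt d$ in \eqref{eq:cb}, we obtain $\|\Phi\|_{cb}\ge b$. Since $F_r$ is an increasing homeomorphism and $\beta_r\ge1$, it follows that
\[
\beta_r(C)\ge F_r^{-1}(C),\qquad C\ge1.
\]
With \eqref{eq:upper}, this proves Theorem~\ref{thm:unital}(a). With \eqref{eq:linear} and Theorem~\ref{thm:rank}, it proves Theorem~\ref{thm:unital}(b); note that $\sqrt{2r}/K(r)=\kappa_r\sqrt{\pi/(2r)}<\sqrt{\pi/2}$.

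\subsection{}
We turn to Theorem~\ref{thm:main}(ii). For $C=1$ an orthonormal basis will do, so let $C>1$ and $1\le b<\beta(C)$. For $r=1$ the sequence just constructed is a $C$-unconditional Schauder frame
\[
x_k=\lambda_kSz_k,\qquad y_k=S^{-1}z_k,\qquad\text{where }\|P_1z_k\|=\|P_2z_k\|=\sqrt d.
\]
Thus $\|P_1x_k\|=b\|P_2x_k\|$ for all $k$. Suppose that $\{\alpha_kx_k\}$ is a frame with bounds $a_1\le a_2$. Summing the frame inequalities over orthonormal bases of $P_1H$ and $P_2H$, we find
\[
da_2\ge\sum_k|\alpha_k|^2\|P_1x_k\|^2=b^2\sum_k|\alpha_k|^2\|P_2x_k\|^2\ge b^2da_1.
\]
Hence $a_2/a_1\ge b^2$. Now take the orthogonal direct sum of these examples for a sequence $b_j\uparrow\beta(C)$. It satisfies \eqref{eq:unc} with the same $C$, by the Cauchy--Schwarz inequality, and it satisfies \eqref{eq:repr}. Frame bounds for a rescaling of the sum are frame bounds on each summand, so their ratio is at least $\beta(C)^2$. Theorem~\ref{thm:main} is proved.

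\section{Unconditional constants close to one}

\subsection{}
We prove Theorem~\ref{thm:beta}. We know that $F(b)\ge\pi b/4$, with equality for $b\ge\sqrt2$. By \eqref{eq:psi1}, the left side of \eqref{eq:threshold} for $r=1$ is $1+2x+O(x^2)$. So \eqref{eq:Fx} shows that $F(b)>\pi b/4$ for $b<\sqrt2$. This is the first assertion of (i). Statement $(*)$ holds with $K=4/\pi$ by Theorem~\ref{thm:rank} and Lemma~\ref{lem:scale}. A smaller $K$ would contradict Theorem~\ref{thm:main}(ii) for $C\ge\pi/(2\sqrt2)$.

For (ii), convexity and symmetry give $N(p,s)\ge(p+s)/2$. Choosing $\theta=1/(1+b^2)$ in \eqref{eq:F}, we get $F(b)\ge(b+1/b)/2$, that is, $\beta(C)\le C+\sqrt{C^2-1}$.

It remains to show that $F(e^\lambda)\le1+\lambda^2/2+o(\lambda^2)$ as $\lambda\downarrow0$. Write $1-2\theta=\sin\varphi$ with $0\le\varphi\le\pi/2$. The arguments of $N$ in \eqref{eq:F} become
\[
p=\cosh\lambda+\sinh\lambda\sin\varphi,\qquad s=\cos\varphi.
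\]
Since $N(1,s)<1$ for $0\le s<1$, the maximizing $\varphi$ tends to $0$ with $\lambda$. The even function $w\mapsto N(1+w,1-w)$ is differentiable at $0$ by dominated convergence. Hence $N(p,s)=(p+s)/2+o(p-s)$ as $(p,s)\to(1,1)$. At the maximizer we conclude that
\[
F(e^\lambda)=1+\frac{\lambda^2}2-\frac{(\varphi-\lambda)^2}4+o(\lambda^2+\varphi^2)\le1+\frac{\lambda^2}2+o(\lambda^2).
\]

\subsection{}
Next we prove the upper bounds in Theorem~\ref{thm:unital}(c). Put $L=\log(1/\eps)$. Let $\{T_k\}$ be $(1+\eps)$-unconditional, with $\rank T_k\le r$ and sum $I$. Fix $U,V$ as in \eqref{eq:cb}, where we may assume $m\ge r$, and set
\[
W=\frac1{\sqrt2}\begin{pmatrix}U\\V\end{pmatrix},\qquad M_k=WT_kW^*=A_k+iD_k.
\]
Here $A_k,D_k$ are Hermitian of rank at most $2r$. Let $A_k^-\ge0$ be the negative part of $A_k$. For a standard Gaussian vector $z\in\C^{2m}$ put
\[
Q_k=\la M_kz,z\ra,\qquad n_k=\E|Q_k|,\qquad\delta_k=\E(|Q_k|-\Re Q_k).
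\]
We have $\sum_k\E Q_k=\sum_k\tr M_k=1$. Applying \eqref{eq:unc} to $u=v=W^*z$, we get
\begin{equation}\label{eq:nd}
\sum_kn_k\le3/2,\qquad\sum_k\delta_k\le\eps.
\end{equation}
The matrix $UT_kV^*$ is twice the upper right block of $M_k$. For a Hermitian matrix, twice the trace norm of this block is at most the trace norm of the matrix. Therefore
\begin{equation}\label{eq:split}
\sum_k\|UT_kV^*\|_1\le\sum_k\big(\|A_k\|_1+\|D_k\|_1\big)=1+2\sum_k\tr A_k^-+\sum_k\|D_k\|_1.
\end{equation}
By \eqref{eq:rank} and polarization, $\|D_k\|_1\le2K(2r)\,\E|\Im Q_k|$. Since $|\Im w|^2\le2|w|(|w|-\Re w)$, we have $\E|\Im Q_k|\le\sqrt{2n_k\delta_k}$. Hence
\begin{equation}\label{eq:imag}
\sum_k\|D_k\|_1\lesssim\sqrt{r\eps}\le\sqrt{r/L}.
\end{equation}

We now estimate $\tr A_k^-$ in two ways, omitting the index $k$. Write
\[
X=\Re Q=\sum_{j=1}^{2r}a_j\zeta_j,
\]
where $a_1\ge\dots\ge a_{2r}$ are eigenvalues of $A$, including all the nonzero ones, and the $\zeta_j$ are independent exponential variables of mean one. The negative part of $X$ satisfies $\E X^-\le\delta$. Also $\|A\|\le\|X\|_{L^2}\lesssim n$, because the $L^1$ and $L^2$ norms are equivalent on Gaussian polynomials of degree two.

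For the first estimate let $h=\min(1/4,\sqrt{L/(24r)})$ and consider the probability density $\Lambda=\prod_{a_j<0}(1-h)e^{h\zeta_j}$. It satisfies
\[
\E\Lambda^3\le\Big(\frac{(1-h)^3}{1-3h}\Big)^{2r}\le(1+12h^2)^{2r}\le\frac1\eps.
\]
Under this density each $\zeta_j$ with $a_j<0$ has mean $1/(1-h)\ge1+h$, so $\E[\Lambda X]\le\tr A-h\tr A^-$. By H\"older's inequality,
\[
h\tr A^-\le n+\E[\Lambda X^-]\le n+\big(\E\Lambda^3\cdot\E X^-\cdot\E X^2\big)^{1/3}\lesssim n+\delta/\eps.
\]
Summing over $k$ and using \eqref{eq:nd}--\eqref{eq:imag}, we obtain $\beta_r(1+\eps)\lesssim1+\sqrt{r/L}$.

For the second estimate let $\gamma=\|A^-\|$ and suppose that $\gamma>\|D\|$. As $A=M-iD$ and $\rank M\le r$, at most $r$ eigenvalues of $A$ exceed $\|D\|$ in modulus. One of them is $a_{2r}=-\gamma$, so $a_r\le\gamma$. Consequently $X\le-\gamma$ on the event
\[
\zeta_j\le\gamma/\|A\|\ \ (j<r),\qquad\zeta_j\le1\ \ (r\le j<2r),\qquad\zeta_{2r}\ge2r,
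\]
whose probability is $\gtrsim_r(\gamma/\|A\|)^{r-1}$. Hence $\gamma^r\lesssim_rn^{r-1}\delta$. Whether or not $\gamma>\|D\|$, we therefore have
\[
\tr A^-\le2r\gamma\lesssim_r\|D\|_1+n^{1-1/r}\delta^{1/r}.
\]
H\"older's inequality and \eqref{eq:nd}--\eqref{eq:imag} give $\beta_r(1+\eps)-1\lesssim_r\eps^{1/2}+\eps^{1/r}$.

\subsection{}
Finally, we prove the lower bounds in Theorem~\ref{thm:unital}(c). Let $J$ be a Hermitian matrix of size at most $r$ with $t=\tr J>0$, and let $\xi$ be a standard Gaussian vector of the same size. Put
\[
X=\la J\xi,\xi\ra,\qquad\Theta=\max\big(|X|,\ \|J\xi\|^2/t\big).
\]
We claim that
\begin{equation}\label{eq:herm}
\E(\Theta-X)<\eps t\quad\Longrightarrow\quad\beta_r(1+\eps)\ge\|J\|_1/t.
\end{equation}
Consider $T=ZJZ^*/t$ on $\C^d$, where $Z$ has as many columns as $J$. Then $\E T=I$ and $\|T\|_1=d\|J\|_1/t$. Let $u,v$ be unit vectors and $\rho=|\la u,v\ra|$. By \eqref{eq:approx}, up to an error which tends to zero uniformly as $d\to\infty$, the number $t\,\E|\la Tu,v\ra|$ equals
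\[
\E\big|\rho X+\sqrt{1-\rho^2}\,\|J\xi\|\,g\big|\le\E\sqrt{\Theta\big(\rho^2\Theta+(1-\rho^2)t\big)}\le\E\Theta.
\]
Here $g$ is a standard Gaussian variable independent of $\xi$. Both steps use the Cauchy--Schwarz inequality, and the second also uses $t=\E X\le\E\Theta$. By hypothesis $\E\Theta<(1+\eps)t$. So \eqref{eq:herm} follows from Lemma~\ref{lem:discrete} and \eqref{eq:cb} with $U=V=I/\sqrt d$.

For the first lower bound put $l=\lfloor r/2\rfloor$ and $\omega=c_0L$, where $c_0$ is a large absolute constant, so that $\omega\ge12$. It suffices to show that $\beta_r(1+\eps)\ge\sqrt{l/\omega}$, and this is trivial if $l\le\omega$. Otherwise let $h=\sqrt{\omega/l}<1$, and let $J$ have the eigenvalues $h+1$ and $h-1$, each of multiplicity $l$. Then $t=2lh$ and $\|J\|_1/t=1/h$.

We have $\Theta=X$ unless $X<t/2$ or $\|\xi\|^2>l\omega/2$. By Bernstein's inequality for sums of exponential variables, the first event has probability at most $2e^{-c\omega}$, with an absolute $c>0$. Since $\E e^{\|\xi\|^2/2}=4^l$, the second has probability at most $4^le^{-l\omega/4}\le e^{-\omega/8}$. Moreover, $\|\Theta-X\|_{L^2}\lesssim t+\sqrt l+l/t\lesssim t$. Thus $\E(\Theta-X)\lesssim te^{-c'\omega}$, with an absolute $c'>0$. As $L\ge\log2$, the hypothesis of \eqref{eq:herm} holds once $c_0$ is large enough.

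For $r\le2$ the second lower bound follows from $\beta_r\ge\beta$ and Theorem~\ref{thm:beta}(ii). For $r\ge3$ take $J=\operatorname{diag}(1,\dots,1,-\gamma)$ of size $r$, with $0<\gamma\le1/2$. Then $t\ge3/2$ and $\|J\|_1/t\ge1+2\gamma/r$. Put $Y=\sum_{j<r}|\xi_j|^2$ and $w=\gamma|\xi_r|^2$, so that
\[
X=Y-w,\qquad\|J\xi\|^2/t\le\tfrac23(Y+w).
\]
Hence $\Theta-X\le2w$ always, and $\Theta=X$ when $Y\ge5w$. Since $\Prob(Y<x)\le x^{r-1}$,
\[
\E(\Theta-X)\le2\cdot5^{r-1}\,\E w^r=2\cdot5^{r-1}r!\,\gamma^r.
\]
So \eqref{eq:herm} applies with $\gamma=\eps^{1/r}/(5r)$ and gives $\beta_r(1+\eps)\ge1+2\eps^{1/r}/(5r^2)$. This completes the proof of Theorem~\ref{thm:unital}.

\end{document}
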